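\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Sharp scaling law for the onset of activity in disordered systems of excitable and passive cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice of excitable cells with randomly attached passive cells can be spontaneously active even when the mean passive cell density is below the mean-field threshold. A coarse-graining argument with a fitted time scale has predicted that activity appears in a system of $N$ cells up to a coupling $D^*\propto\log N/\mu^2$, where $\mu$ is the relative distance to that threshold. We determine the stability of the rest state of the same model without coarse-graining or fitting. For every density below threshold, we prove that the growth rate of the instability converges to a deterministic function of $\log N/D$, given by a variational formula. Near threshold, $D^*/\log N$ converges in probability, and its limit behaves as $1/(s\mu)$. The exponent of $\mu$ is thus one rather than two. For the standard parameters we obtain $9.07\le s\le 9.47$. Larger systems lose stability over a wider range of couplings, while the relative variability of their threshold vanishes.
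\end{abstract}

\maketitle

\section{Introduction}

Many organs depend on rhythmic electrical activity~\cite{Glass}. The heart receives its rhythm from a dedicated group of cells, but no comparable structure has been found in the pregnant uterus~\cite{Smith}. One possible explanation is that oscillations are created by coupling dissimilar cells, each of which would be silent alone~\cite{Cartwright,Jacquemet}. A lattice of excitable cells carrying random numbers of passive cells does show a transition to coherent activity~\cite{Singh}. Related behavior has since been found in more realistic models~\cite{Xu15}, in simpler ones~\cite{Ghosh}, and with other kinds of heterogeneity~\cite{Sheldon}.

The dependence of this transition on system size was addressed by Xu, Singh, Garnier, Sinha and Pumir~\cite{Xu}. They considered $N$ excitable cells coupled with strength $D$, with a mean passive cell density $f=(1-\mu)f_c$ below the value $f_c$ at which the mean-field rest state loses stability. They averaged the density over $4\pi TD$ sites, where $T$ is a fitted time identified with the oscillation period, and counted a region as a pacemaker if its average exceeds $f_c$. (A similar criterion appears in Ref.~\cite{Hemming}.) For the largest coupling that allows activity, this gives at leading order
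\begin{equation}
D^*\simeq\frac{\log N}{2\pi Tf_c\,\mu^2}.\label{old}
\end{equation}
To our knowledge Eq.~(\ref{old}) is still the only quantitative theory of this threshold, and it has not been derived from the equations of motion.

In this paper we obtain from those equations the threshold at which the rest state loses stability. Taking first $N\to\infty$ and then $\mu\to0$, we prove for the parameters of Ref.~\cite{Xu} that
\begin{equation}
D^*\simeq\frac{\log N}{s\,\mu},\qquad 9.07\le s\le 9.47.\label{new}
\end{equation}
The logarithm is confirmed, but the power of $\mu$ changes. The reason is that the time available for diffusion is the relaxation time of the rest state, which diverges as $1/\mu$. The dominant fluctuation is an excess density of order $\mu$ on about $D/\mu$ sites, and its probability is $e^{-s\mu D}$ to exponential accuracy. We also find the growth rate of the instability for every $f<f_c$, and the probability of exceptional unstable replicas beyond the threshold.

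The underlying idea is that of the optimal fluctuation, familiar from band tails~\cite{Lifshitz}. It was extended formally to non-Hermitian operators with Gaussian disorder in Ref.~\cite{Izyumov}. Rigorous results for the extreme eigenvalue of self-adjoint operators include those for scaled Poisson potentials~\cite{Merkl} and for planar white noise~\cite{Chouk}. The latter has the scaling of Eq.~(\ref{new}) and involves the same Gagliardo--Nirenberg constant that we meet below. These results do not apply here. Our potential is complex, depends on the eigenvalue, and depends on the disorder through a nonlinear equation. There is no Rayleigh principle, so even the assertion that an unstable region makes the whole system unstable needs proof.

Section~II defines the model and Sec.~III analyzes its rest state. Section~IV introduces the variational description of pacemakers and states the results precisely. The statistics of large systems are derived in Sec.~V and the dependence on $\mu$ in Sec.~VI. Section~VII discusses the implications and the limits of the analysis.

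\section{The model}

We use the model of Refs.~\cite{Singh,Xu}. Each site $x$ of a periodic square lattice with $N=L^2$ sites holds a FitzHugh--Nagumo cell attached to $n_x$ passive cells:
\begin{align}
\dot V_x&=F(V_x)-g_x+n_xC_r(P_x-V_x)+D(\Delta V)_x,\nonumber\\
\dot g_x&=\epsilon(V_x-g_x),\label{model}\\
\dot P_x&=K(V^R-P_x)+C_r(V_x-P_x).\nonumber
\end{align}
Here $F(V)=AV(V-\alpha)(1-V)$, $\Delta$ is the five-point Laplacian, and $P_x$ is the potential of the passive cells. A replica is obtained by placing $\lfloor fN\rfloor$ passive cells independently at uniformly chosen sites. All results also hold for independent Poisson variables $n_x$ of mean $f$.

The standard parameters are $A=3$, $\alpha=0.2$, $\epsilon=0.08$, $K=0.25$, $V^R=1.5$ and $C_r=1.9$. We write $B=K+C_r$ and $\kappa=KC_r/B$. The proofs cover all positive parameters for which
\begin{equation}
m:=1-\max F'>0,\qquad \epsilon<\min(1,B),\label{hyp}
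\end{equation}
and the bifurcation condition (\ref{hopf}) below holds. The standard value of $m$ is $0.16$. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{The rest state and its stability}

\subsection{The mean-field limit}

When $n_x$ is replaced by $f$, the rest potential $\bar V(f)$ is the unique root of $\bar V-F(\bar V)=\kappa f(V^R-\bar V)$. Consider a perturbation proportional to $e^{\lambda t}$ and eliminate $g$ and $P$. The characteristic function is
\begin{equation}
p_f(\lambda)=q(\lambda)+fh(\lambda)-F'(\bar V),\qquad
q=\lambda+\frac{\epsilon}{\lambda+\epsilon},\qquad h=C_r-\frac{C_r^2}{\lambda+B}.
\end{equation}
For $\re\lambda\ge0$ we have $\re q\ge\re\lambda$, $\re h\ge\kappa$ and $|h|\le C_r$. Also $p_f(0)\ge m$, and
\[
\im p_f(i\omega)=\frac{\omega}{\omega^2+\epsilon^2}
\left[(\omega^2+\epsilon^2)\Big(1+\frac{fC_r^2}{\omega^2+B^2}\Big)-\epsilon\right].
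\]
The bracket has a positive derivative with respect to $\omega^2$, so it has at most one positive root $\omega_f$. At this root $p_f$ takes the real value
\begin{equation}
r(f)=\epsilon+f\left[C_r-\frac{C_r^2(B-\epsilon)}{\omega_f^2+B^2}\right]-F'(\bar V).\label{r}
\end{equation}
We assume that the first instability is a transversal Hopf bifurcation. That is, $\omega_f$ exists for $0\le f\le f_c$, and
\begin{equation}
r>0\ \text{on }[0,f_c),\qquad r(f_c)=0,\qquad \gamma:=-r'(f_c)>0.\label{hopf}
\end{equation}
Set $\delta=f_c-f=\mu f_c$. At $f=f_c$ and $\lambda=i\omega_c$, where $\omega_c=\omega_{f_c}$, define
\begin{equation}
Z=\partial_\lambda p,\qquad b=-\partial_fp=F''(\bar V)\bar V'-h,\qquad
\cL(z)=\frac{\re(z/Z)}{\re(1/Z)}.
\end{equation}
Note that $\re Z=\partial_\omega\im p>0$. The map $\cL$ is real-linear and fixes real numbers. Applying it to $r'=-b+iZ\,d\omega_f/df$ gives $\cL(b)=\gamma$, and hence $\beta:=\re(b/Z)>0$.

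For the standard parameters these expressions give
\begin{equation}
\begin{gathered}
f_c=0.5460,\qquad \bar V=0.1427,\qquad \omega_c=0.2233,\\
Z=2.511+0.816\,i,\qquad b=1.3457-0.1725\,i,\qquad \gamma=1.2896.
\end{gathered}\label{numbers}
\end{equation}
Condition (\ref{hopf}) holds because $r'<0$ on $[0,f_c]$. Indeed, the bracket in Eq.~(\ref{r}) is below $0.32$ and decreases with $f$, whereas $F''(\bar V)\bar V'>0.8$.

For $f<f_c$ and real $k$, the function $p_f+k^2$ has no zero on the imaginary axis. The number of its zeros with $\re\lambda>0$ is therefore independent of $k$, and it vanishes for $k^2>1$. Thus $p_f$ avoids $(-\infty,0]$ when $\re\lambda\ge0$. At $f=f_c$ the only exceptions are $\lambda=\pm i\omega_c$. We shall need the quantitative form
\begin{equation}
\big(\re\sqrt{p_f(\lambda)}\big)^2\ge c\,(\delta+|\lambda-i\omega_c|)
\qquad(\re\lambda\ge0,\ \im\lambda\ge0).\label{sector}
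\end{equation}
Near the bifurcation this follows from $p_f=Z(\lambda-i\omega_c+\delta b/Z)+O(\delta^2+|\lambda-i\omega_c|^2)$, because $|\arg Z|<\pi/2$ and the factor multiplying $Z$ has real part at least $\beta\delta$. Elsewhere it follows from compactness and from $p_f\sim\lambda$ at infinity.

\subsection{Two-dimensional media}

The stationary states of a replica satisfy
\begin{equation}
-D\Delta V+V-F(V)=\kappa n\,(V^R-V).\label{rest}
\end{equation}
The constants $0$ and $V^R$ are a subsolution and a supersolution, and $V-F(V)$ has slope at least $m$. By the maximum principle there is exactly one stationary state, and $0\le V_x\le V^R$. Its eigenvalues with $\re\lambda\ge0$ are the zeros of $\det H(\lambda)$, where
\begin{equation}
H(\lambda)=-D\Delta+q(\lambda)+h(\lambda)n_x-a_x,\qquad a_x=F'(V_x).\label{H}
\end{equation}
All of them satisfy $|\lambda|\le1$. To see this, take the real part of $\langle v,Hv\rangle=0$, which gives $\re\lambda<1$. For nonreal $\lambda$ the imaginary part gives $|\lambda+\epsilon|^2\le\epsilon$.

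\subsection{Order parameters}

Let $\sigma$ be the largest real part of an eigenvalue of the rest state. We characterize the transition by
\[
\sigma_+=\max(\sigma,0),\qquad D^*=\sup\{D:\sigma\ge0\},\qquad \Pi=\mathrm{Prob}(\sigma>0).
\]
When $\sigma<0$, small disturbances die out. When $\sigma>0$, activity persists for almost every initial condition. This is because trajectories are bounded, as $\sum_x(V_x^2+g_x^2/\epsilon+n_xP_x^2)$ decreases whenever it is large, and those tending to the only stationary state form a null set by the center-stable manifold theorem.

\section{Density fluctuations and pacemaker regions}

\subsection{Profiles and their cost}

We measure lengths in units of $\sqrt D$ and describe a region by a profile $\rho\ge0$ on $\mathbb R^2$, with uniformly bounded integrals over unit squares. Its cost is the Poisson relative entropy
\begin{equation}
I(\rho)=\int J(\rho)\,d^2x,\qquad J(\rho)=\rho\log(\rho/f)-\rho+f.
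\end{equation}
Let $V[\rho]$ be the bounded solution of $-\Delta V+V-F(V)=\kappa\rho(V^R-V)$, where $\Delta$ is now the continuum Laplacian. We call $\lambda$, with $\re\lambda\ge0$, an eigenvalue of $\rho$ if
\begin{equation}
\big[-\Delta+q(\lambda)+h(\lambda)\rho-F'(V[\rho])\big]v=0\label{eig}
\end{equation}
has a bounded nonzero solution. The profile is \emph{unstable} if it has an eigenvalue with $\re\lambda>0$. Define
\begin{equation}
\begin{gathered}
S=\inf\{I(\rho):\rho\text{ is unstable}\},\qquad
S_0=\inf\{I(\rho):\rho\text{ has an eigenvalue}\},\\
\Sigma(\tau)=\sup\{\re\lambda:\lambda\text{ is an eigenvalue of some }\rho\text{ with }I(\rho)\le\tau\},
\end{gathered}
\end{equation}
with $\sup\emptyset=0$. Finally, let
\begin{equation}
s=\inf\frac{\gamma\|\xi\|_2^2}{2\cL(z)},\label{s}
\end{equation}
where $\xi$ ranges over real functions in $L^2(\mathbb R^2)$ and $z$ over eigenvalues of $\Delta+b\xi$ with $\cL(z)>0$. We prove three statements.

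\medskip\noindent
\textbf{(A) Large systems.} \emph{Let $0<f<f_c$. Then $0<S_0\le S<\infty$, and $\Sigma(\tau)>0$ exactly when $\tau>S$. If $N\to\infty$ and $\log N/D\to\tau\in(0,\infty)$, then}
\begin{gather}
\sigma_+\to\Sigma(\tau)\quad\text{in probability},\label{A1}\\
N^{1-S/\tau-o(1)}\le\Pi\le N^{1-S_0/\tau+o(1)}\quad\text{if }\tau\le S.\label{A2}
\end{gather}
\emph{For every $\eta>0$, with probability tending to one,}
\begin{equation}
1/S-\eta\le D^*/\log N\le 1/S_0+\eta.\label{A3}
\end{equation}

\noindent
\textbf{(B) Scaling.} \emph{We have $0<s<\infty$. As $\mu\to0$, both $S/\mu$ and $S_0/\mu$ tend to $s$, and for every $X>0$,}
\begin{equation}
\Sigma(\mu X)/\mu\to\beta f_c\max(X/s-1,\,0).\label{B}
\end{equation}

\noindent
\textbf{(C) Sharpness.} \emph{If $\gamma s<8\sqrt3$, then $S_0=S$ for all sufficiently small $\mu$, so that $D^*/\log N\to1/S$ in probability. For the standard parameters $9.07\le s\le9.47$, and this condition holds.}

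\subsection{Eigenvalues of a profile}\label{sec:profile}

Let $G_p(x)=K_0(\sqrt p\,|x|)/2\pi$ be the Green function of $-\Delta+p$. The integral representation of $K_0$ gives $|G_p|\le G_\nu$ with $\nu=(\re\sqrt p)^2$. For $\nu>0$ we use the norms
\[
[W]_\nu=\sup_x\,(G_\nu*|W|)(x).
\]
They are mutually equivalent, and they do not increase under convolution with a probability density. Kato's inequality, applied to the difference of two stationary equations, gives
\begin{equation}
|V[\rho_1]-V[\rho_2]|\le\kappa V^R\,G_m*|\rho_1-\rho_2|.\label{lip}
\end{equation}
The same comparison shows that $V[\rho]$ is unique. It exists, with values in $[0,V^R]$, by monotone iteration and truncation of $\rho$.

The cost controls these norms. Put $w=\rho-f$ and $\psi(t)=e^t-1-t$. Legendre duality gives $t|w|\le J(\rho)+f\psi(t)$ for $t\ge0$. We take $t=\theta G_\nu(x-\cdot)$ with $0<\theta\le1$, and use $\psi(\theta t)\le\theta^2\psi(t)$ and $\psi(G_1)\in L^1\cap L^2$. For any set $E$ of area $|E|$ this yields
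\begin{equation}
[1_Ew]_\nu\le\frac{I(\rho)}{\theta}+\frac{C\theta}{\nu}\min\big(1,\sqrt{\nu|E|}\big),
\qquad\text{hence}\qquad [w]_\nu\le C\big(\sqrt{I/\nu}+I\big).\label{entropy}
\end{equation}

For a profile of finite cost, Eq.~(\ref{eig}) is equivalent to $v=\cG(\lambda)v$, where
\begin{equation}
\cG(\lambda)v=G_{p_f(\lambda)}*(Wv),\qquad W=F'(V[\rho])-F'(\bar V)-h(\lambda)w.\label{BS}
\end{equation}
By Eqs.~(\ref{lip}) and (\ref{entropy}), an eigenvalue requires
\begin{equation}
1\le\|\cG(\lambda)\|_{L^\infty\to L^\infty}\le C\big(\sqrt{I/\nu}+I\big),\qquad \nu=\big(\re\sqrt{p_f(\lambda)}\big)^2.\label{need}
\end{equation}
Together with Eq.~(\ref{sector}), this proves $S_0>0$.

Call a profile \emph{regular} if it is positive and continuous and equals $f$ outside a bounded set. Any profile with $0<I<\infty$ is a limit in $[\,\cdot\,]_\nu$ of regular profiles of strictly smaller cost. To construct them, first reset $\rho$ to $f$ where $|x|$ or $\rho$ is large. The change is small by Eq.~(\ref{entropy}). Next mollify, which is a small change in $L^2$ and does not raise the cost. Finally multiply $w$ by a constant slightly below one.

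For a regular profile, $W$ is bounded and vanishes at infinity. Hence $\cG(\lambda)$ is a compact operator from $L^\infty$ to the space $C_0$ of continuous functions vanishing at infinity. By approximation the same is true for every profile of finite cost. The operator is analytic in $\lambda$ and tends to zero as $\lambda\to+\infty$, so eigenvalues are isolated by the analytic Fredholm theorem.

Eigenvalues also persist under locally uniform norm perturbations of $\cG$. Indeed, the perturbed inverses of $1-\cG$ are uniformly bounded on a small circle around the eigenvalue. If they had no pole inside, the maximum principle would bound them at the center, and the limit would be invertible there. It follows that regular profiles suffice in the definition of $S$, and regular profiles with $I<\tau$ suffice in that of $\Sigma(\tau)$. In particular $\Sigma(\tau)>0$ exactly when $\tau>S$.

\subsection{From the lattice to profiles}\label{sec:limits}

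We connect replicas with profiles by the method of limit operators~\cite{RRS}. A \emph{medium} is an operator of the form (\ref{H}) with arbitrary real $n_x\ge0$ and arbitrary $a_x\in F'([0,V^R])$. Lattice functions are extended periodically, and the view of $u$ from a site $y$ is the step function $u^y(x)=u_{y+\lfloor\sqrt D\,x\rfloor}$.

A sequence of media $H_k$ is \emph{tame} if $D_k\to\infty$ and
\begin{equation}
\int_{[0,1]^2}n^y\log(1+n^y)\le C\label{tame}
\end{equation}
for all $k$ and $y$. The views are then locally uniformly integrable. For any choice of sites $y_k$, a subsequence of the views of $(n,a)$ converges weakly in $L^1_{\rm loc}$ to a pair $(\rho,a)$, which we call a \emph{local limit}. Its eigenvalues are defined by Eq.~(\ref{eig}) with $a$ in place of $F'(V[\rho])$. Tame sequences have three properties.

\medskip
(i) \emph{If the views of $u_k$ are locally bounded and those of $D_k\Delta u_k$ are bounded in $L^1_{\rm loc}$, then a subsequence converges almost everywhere, and one may pass to the weak limit in $nu_k$ and $au_k$.}

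Multiply the identity $\Delta|u|^2=2\re\bar u\Delta u+\sum_{x'\sim x}|u_{x'}-u_x|^2$ by $D_k$ and integrate against a smooth cutoff. This bounds the rescaled difference quotients in $L^2_{\rm loc}$, so the Kolmogorov--Riesz theorem gives compactness. The products converge by Egorov's theorem and uniform integrability. Applying (i) to Eq.~(\ref{rest}) shows that local limits of actual replicas have $a=F'(V[\rho])$.

\medskip
(ii) \emph{Let $\Omega$ be a compact subset of $\re\lambda\ge0$ containing no eigenvalue of any local limit, and let $\vartheta_k\to0$. For large $k$ the inverse $H_k(\lambda)^{-1}$ exists on $\Omega$. It is uniformly bounded in every norm $\max_xe^{-\phi_x}|u_x|$ for which $|\phi_x-\phi_{x'}|\le\vartheta_k|x-x'|/\sqrt{D_k}$.}

Otherwise, along a subsequence, there are $\lambda_k\to\lambda\in\Omega$ and $u_k$ of norm one such that the norm of $j_k=H_k(\lambda_k)u_k$ tends to zero. View the lattice from a site where the norm of $u_k$ is attained, and normalize $\phi=0$ there. Then $|u_k(0)|=1$ and $|u_k(x)|\le e^{\vartheta_k(|x|+1)}$. By (i), a subsequence converges to a bounded solution $u$ of the limiting eigenvalue equation.

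It remains to show that $u\ne0$. Since $\re q\ge0$, $\re h\ge0$ and $a\le1$, the discrete Kato inequality gives $(D_k\Delta+1)|u_k|\ge-|j_k|$. Integrating this along the heat semigroup for unit time gives
\[
e\,\big(e^{D_k\Delta}|u_k|\big)(0)\ge1-o(1).
\]
Here we used that the rescaled random-walk kernel has uniformly bounded exponential moments up to time one. At time one it also has a uniformly bounded density. Hence $u_k$ cannot tend to zero almost everywhere, and $\lambda$ is an eigenvalue of a local limit, contrary to assumption.

\medskip
(iii) \emph{Let $\rho$ be a regular profile over some background density below $f_c$, with an eigenvalue $\lambda_*$, $\re\lambda_*>0$. Suppose that $L_k/\sqrt{D_k}\to\infty$, that the views from the origin converge to $(\rho,F'(V[\rho]))$, and that every local limit is a translate of this pair or a uniform rest state of density below $f_c$. Then $H_k$ is singular at points tending to $\lambda_*$.}

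By (ii), $H_k^{-1}$ is uniformly bounded on any sufficiently small circle around $\lambda_*$. If there were no singular point inside along a subsequence, it would be uniformly bounded at $\lambda_*$. Solving $H_k(\lambda_*)u_k=\varphi$ and using (i), we would get a bounded solution of $(1-\cG)u=G_p*\varphi$ for every test function $\varphi$. The range of $1-\cG(\lambda_*)$ on $C_0$ would then be dense. By the Fredholm alternative this is impossible at an eigenvalue.

\medskip
Properties (i)--(iii), with $\phi=0$, also hold for the continuum operators of a uniformly bounded sequence of regular profiles. In (ii) one centers at a point where $|u_k|$ is nearly maximal, and deduces invertibility from the resulting bound by the Fredholm alternative.

\section{Statistical description}

\subsection{Distribution of passive cells}

A replica is a family of independent Poisson variables conditioned on their sum being $M=\lfloor fN\rfloor$. The conditioning increases the probability of any event by at most a factor $C\sqrt N$. For a configuration of $k$ sites holding $j$ cells, it multiplies the probability by
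\begin{equation}
\frac{\mathrm{Prob}\{\mathrm{Poisson}(f(N-k))=M-j\}}{\mathrm{Prob}\{\mathrm{Poisson}(fN)=M\}}.\label{ratio}
\end{equation}
By Stirling's formula this ratio is bounded for $k\le N/2$, and it tends to one when $j$ and $k$ are at most a power of $\log N$. Each event estimated below either involves few sites or has probability smaller than every power of $1/N$. We may therefore calculate with Poisson variables.

\subsection{Absence of costly fluctuations}

Divide $[-2^j,2^j)^2$ into squares of side $2^{-j}$. Let $I_j(\rho)$ be the integral of $J$ over this region after $\rho$ has been averaged on each small square. By convexity and Fatou's lemma, $I_j$ increases to $I$. For fixed $j$, Cram\'er's bound for the numbers of cells in the small squares~\cite{DZ} gives
\[
\mathrm{Prob}\{I_j(n^y)\ge t\}\le e^{-D(t-o(1))}.
\]
A Poisson variable satisfies $\langle e^{\frac12n\log(1+n)}\rangle<\infty$. So, for a suitable $C=C(t)$, Eq.~(\ref{tame}) fails at a given site with probability at most $e^{-D(t+1)}$. Let $\mathcal E_j$ be the event that every site $y$ satisfies both Eq.~(\ref{tame}) and $I_j(n^y)\le t+1/j$. For $D$ of order $\log N$,
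\begin{equation}
\mathrm{Prob}(\mathcal E_j\text{ fails})\le Ne^{-D(t+1/j-o(1))}.\label{union}
\end{equation}

Let $\Omega$ be a compact subset of $\re\lambda\ge0$ containing no eigenvalue of any profile of cost at most $t$. We claim that for some $j$ and all large $D$, the event $\mathcal E_j$ excludes eigenvalues in $\Omega$ at \emph{every} coupling $D'\ge D$.

If not, take counterexamples with $j_k\to\infty$ and $D_k\to\infty$. Each $I_j$ is weakly continuous, so all local limits at scale $D_k$ have cost at most $t$. The sequence is also tame at scale $D_k'$, by covering large squares with small ones. Pass to a subsequence on which $D_k'/D_k\to R\in[1,\infty]$. If $R$ is finite, the local limits at scale $D_k'$ are contracted copies of those at scale $D_k$, and have cost at most $t/R$. If $R=\infty$, they all equal $f$. This is because, for each fixed $j$, the mean $\bar n$ over any square of side $2^{j+1}\sqrt{D_k}$ based at a lattice site obeys $J(\bar n)\le(t+1)4^{-j-1}+o(1)$. Either case contradicts (ii).

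Now choose $t=\tau$ and $\Omega=\{|\lambda|\le1,\ \re\lambda\ge\Sigma(\tau)+\eta\}$. The right side of Eq.~(\ref{union}) tends to zero, which proves the upper bound in Eq.~(\ref{A1}). Choosing instead $t<S_0$ and $\Omega=\{|\lambda|\le1,\ \re\lambda\ge0\}$ proves the upper bounds in Eqs.~(\ref{A2}) and (\ref{A3}).

\subsection{A single pacemaker destabilizes the system}

For the lower bounds we must show that the many other fluctuations in the system cannot cancel the instability of one region. We separate them into small, distant clusters and control each cluster through its determinant, a device borrowed from localization theory~\cite{BGS}. Put $\ell=\log N$, with $\ell/D\to\tau$. Distances in this subsection are in lattice units.

The \emph{window} of a site is the square of side $\lfloor\ell^{1/4}\rfloor$ with a corner at that site. Call the site \emph{atypical} if the average of $n$ or of $n^2$ over its window differs from the Poisson expectation by more than $\ell^{-1/8}$. Markov's inequality for high moments shows that this has probability smaller than any power of $1/\ell$.

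If a square of side $\ell^{11}$ contains more than $\ell^2$ atypical sites, at least $\ell$ of them have disjoint windows. That has probability at most $\ell^{-\ell}$. Hence, outside an event of probability smaller than every power of $1/N$,
\begin{equation}
\max_xn_x\le\ell,\quad\text{and every square of side $\ell^{11}$ has at most $\ell^2$ atypical sites.}\label{sparse}
\end{equation}

Assume Eq.~(\ref{sparse}), and tile the lattice by a rectangular grid with sides between $\ell$ and $2\ell$. Let $\cB$ be the union of the tiles containing an atypical site and of their eight neighbors. Split $\cB$ into clusters by joining sites at distance at most $\ell^8$. A cluster contains at most $\ell^2$ atypical sites, since otherwise a connected group of $\lfloor\ell^2\rfloor+1$ of them would violate Eq.~(\ref{sparse}). It therefore has at most $36\ell^4$ sites.

Let $H_0$ be the medium obtained from $H$ by replacing $(n_x,a_x)$ with $(f,F'(\bar V))$ on $\cB$. It is tame, and its only local limit is the uniform rest state. Indeed, a view that meets the complement of $\cB$ at bounded rescaled distance sees only typical windows, whose rescaled size vanishes. In that view $n$ tends weakly to $f$ in $L^2_{\rm loc}$, and $V\to\bar V$ by (i). Changing the coefficients on a union of tiles preserves these limits. Thus (ii) applies to $H_0$.

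Now fix a regular profile $\rho$ with an eigenvalue $\lambda_*$, $\re\lambda_*>0$. We say that there is a \emph{seed} at $y$ if all sites within distance $\ell^9$ of $y$ are typical with respect to the modified Poisson means $\rho((x-y)/\sqrt D)$. We claim that a seed, together with Eq.~(\ref{sparse}), forces an eigenvalue of the replica arbitrarily close to $\lambda_*$ when $N$ is large.

Write $H=H_0+U$, where $U$ is diagonal, supported on $\cB$ and bounded by $C\ell$. Then
\[
\det H/\det H_0=\det(1+Y),\qquad Y=1_{\cB}H_0^{-1}U .
\]
For a cluster $\cC$, let $Y_{\cC}$ be the corresponding diagonal block of $Y$, and put $H_{\cC}=H_0+1_{\cC}U$. Its determinant is
\[
d_{\cC}(\lambda)=\det(1+Y_{\cC})=\det H_{\cC}/\det H_0 .
\]
A seed creates atypical sites within $O(\sqrt D)$ of $y$, and no others within $\ell^9$. It thus has its own cluster $\cC_*$. The medium $H_{\cC_*}$ agrees with $H$ within $\ell^9/2$ of $y$ and with $H_0$ outside $\cC_*$. It satisfies the hypotheses of (iii), so $d_{\cC_*}$ has a zero tending to $\lambda_*$.

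Fix a closed disk in $\re\lambda>0$ with $\lambda_*$ and $2$ in its interior. On this disk $\|Y_{\cC}\|\le C\ell$ in the maximum norm, so $|d_{\cC}|\le e^{\ell^5}$. At $\lambda=2$ the maximum principle gives $\|H_{\cC}^{-1}\|\le1$. Exchanging the roles of $H_0$ and $H_{\cC}$ then gives $|d_{\cC}(2)|\ge e^{-\ell^5}$. By Jensen's formula, $d_{\cC}$ has at most $C\ell^5$ zeros in a slightly smaller disk. Dividing out their Blaschke factors and applying Harnack's inequality, we get $|d_{\cC}|\ge e^{-C\ell^6}$ at points near $\lambda_*$ that are at least $N^{-2}$ away from these zeros.

All clusters together have at most $CN\ell^5$ such zeros. For any small fixed $\eta$, there is therefore a circle around $\lambda_*$, of radius between $\eta$ and $2\eta$, that stays $N^{-2}$ away from all of them. On it Cramer's rule gives
\[
\|(1+Y_{\cC})^{-1}\|\le e^{C\ell^6}\quad\text{for every cluster.}
\]
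On the other hand, (ii) with $\phi_x=\mathrm{dist}(x,\cC)/\ell$ bounds the part of $Y$ outside its diagonal blocks by $C\ell e^{-\ell^7}$. This part can be switched on continuously without making $1+Y$ singular on the circle. By the argument principle, $\det H$ has as many zeros inside the circle as $\prod_{\cC}d_{\cC}$, and so it has at least one. This proves the claim.

\subsection{Probability of the occurrence of a pacemaker}

Under the modified means, a seed is present at $y$ with probability tending to one. The logarithm of the likelihood ratio between the modified and original laws then has mean $D(I(\rho)+o(1))$ and variance $O(D)$. Under the original law, a seed at $y$ therefore has probability at least $e^{-D(I(\rho)+o(1))}$.

There are $N^{1-o(1)}$ positions whose seed events involve disjoint sets of sites. If $I(\rho)<\tau$, the probability that none of them holds a seed is at most $e^{-N^c}$. Optimizing over regular profiles gives the lower bounds in Eqs.~(\ref{A1}) and (\ref{A3}).

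If $I(\rho)\ge\tau$, let $\mathcal N$ be the number of seeds at these positions. Independence and Eq.~(\ref{ratio}) give $\langle\mathcal N^2\rangle\le\langle\mathcal N\rangle+C\langle\mathcal N\rangle^2$ in either ensemble. Thus
\[
\mathrm{Prob}(\mathcal N>0)\ge\langle\mathcal N\rangle^2/\langle\mathcal N^2\rangle\ge N^{1-I(\rho)/\tau-o(1)}.
\]
Failure of Eq.~(\ref{sparse}) is negligible in comparison, which proves the lower bound in Eq.~(\ref{A2}). All of (A) is now established except $S<\infty$, which is shown at the end of Sec.~\ref{sec:mu}.

\section{Scaling close to the mean-field transition}

\subsection{The constant $s$}

The ratio in Eq.~(\ref{s}) is invariant under $\xi(x)\to t\xi(\sqrt t\,x)$, which multiplies both $z$ and $\|\xi\|_2^2$ by $t$. To see that $s<\infty$, let $\xi$ be the indicator of a disk of radius $R$. With $z=b-u^2/R^2$, the matching condition for a radial eigenfunction is
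\[
J_0(u)\sqrt z\,\frac{K_1(\sqrt zR)}{K_0(\sqrt zR)}=\frac uRJ_1(u).
\]
As $R\to\infty$ it becomes $\sqrt b\,J_0(u)=0$. By Hurwitz's theorem there is an eigenvalue tending to $b$, and $\cL(b)>0$.

For quantitative bounds, let $Q$ be the positive radial decaying solution of $\Delta Q-Q+Q^3=0$, known as the Townes profile. It satisfies $\|Q\|_2^2=\|\nabla Q\|_2^2=\frac12\|Q\|_4^4=\cM=11.701$. It is also an optimizer of the sharp inequality~\cite{Weinstein}
\begin{equation}
\|v\|_4^4\le\frac2{\cM}\|v\|_2^2\|\nabla v\|_2^2.\label{GN}
\end{equation}
Put $\chi=b/\gamma-1$, so that $\cL(\chi)=0$. We show that
\begin{equation}
\frac{\cM}{\gamma}\le s\le\frac{\cM}{\gamma}\left(1-\frac{2|\chi|^2|Z|}{\re Z}\right)^{-1},\label{bounds}
\end{equation}
where the upper bound holds if $|\chi|\le1/7$ and the expression in parentheses is positive.

If $v$ is a normalized eigenfunction of $\Delta+b\xi$, then Eq.~(\ref{GN}) gives
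\[
\cL(z)=-\|\nabla v\|_2^2+\gamma\int\xi|v|^2
\le-\|\nabla v\|_2^2+\gamma\|\xi\|_2\sqrt{2/\cM}\,\|\nabla v\|_2
\le\frac{\gamma^2\|\xi\|_2^2}{2\cM}.
\]
This is the lower bound.

For the upper bound take $\xi=Q^2/\gamma$, so that $b\xi=(1+\chi)Q^2$. We seek an eigenvalue $z=1+\eta$ with eigenfunction $Q+y$, where $\int Q^3y=0$. On this subspace the second variation of Eq.~(\ref{GN}) at $Q$ reads
\begin{equation}
\|\nabla y\|_2^2+\|y\|_2^2-3\int Q^2|y|^2\ge\frac4{\cM}\Big|\int Qy\Big|^2.\label{second}
\end{equation}
Restrict $\eta$ to the disk $|\eta-2\chi|\le2|\chi|^2$, on which $|\eta|\le16|\chi|/7\le16/49$. By Eq.~(\ref{second}), the form of $-\Delta+1+\eta-(1+\chi)Q^2$ is coercive on the subspace, and its real part is at least $4(1-|\eta|)|\int Qy|^2/\cM$. The eigenvalue equation tested on the subspace has source $-\eta Q$. It therefore has a unique solution $y$, continuous in $\eta$, with
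\[
\Big|\int Qy\Big|\le\frac{\cM|\eta|}{4(1-|\eta|)}.
\]
Testing with $Q$ leaves the single condition $\eta=2\chi-(\eta/\cM)\int Qy$. Its last term is at most $\frac{64}{33}|\chi|^2$ in modulus, so Brouwer's theorem gives a solution in the disk. Since $\cL(\chi)=0$, this solution has $\cL(z)\ge1-2|\chi|^2|Z|/\re Z$, which proves Eq.~(\ref{bounds}).

The values (\ref{numbers}) give $|\chi|=0.1407$ and $|Z|/\re Z=1.0515$. Hence $9.07\le s\le9.47$ and $\gamma s<12.3<8\sqrt3$.

\subsection{The limit $\mu\to0$}\label{sec:mu}

Consider profiles with $I(\rho)=O(\delta)$ as $\delta\to0$. Split $w=w_1+w_2$, where $w_2$ is the restriction of $w$ to $E=\{|w|>\sqrt\delta\}$. Since $J\ge c\delta$ on $E$, the area of $E$ is bounded. Equation (\ref{entropy}), with $\theta=\delta^{3/4}$ in its first form, gives
\begin{equation}
[w_2]_\delta=O(\delta^{1/4}),\qquad [w]_\delta=O(1),\qquad [w]_m=O(\delta^{1/2}).
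\end{equation}
Outside $E$ we have $J\ge w^2/[2(f+\sqrt\delta)]$. Therefore $\xi_\delta(x)=\delta^{-1}w_1(x/\sqrt\delta)$ satisfies
\begin{equation}
\tfrac12\|\xi_\delta\|_2^2\le(1+o(1))\,I(\rho)/\mu.\label{L2}
\end{equation}

The shift $u=V[\rho]-\bar V$ of the rest state solves
\begin{equation}
(-\Delta+p_f(0))u=\kappa(V^R-\bar V-u)w+F(\bar V+u)-F(\bar V)-F'(\bar V)u.\label{u}
\end{equation}
By Eq.~(\ref{lip}), $\|u\|_\infty=O(\delta^{1/2})$ and $[u]_\delta=O(1)$. All nonlinear terms are thus $O(\delta^{1/2})$ in $[\,\cdot\,]_\delta$. Using $\bar V'=\kappa(V^R-\bar V)/p_f(0)$, we find, up to an error of that size,
\[
W=F''(\bar V)\bar V'\,\Gamma*w-h(\lambda)w,
\]
where $\Gamma=p_f(0)G_{p_f(0)}$ has unit integral. When lengths are measured in units of $\delta^{-1/2}$, the operator (\ref{BS}) becomes
\begin{equation}
\cG v=G_{p_f(\lambda)/\delta}*\Big[\big(F''(\bar V)\bar V'\,\Gamma_\delta*\xi_\delta-h(\lambda)\xi_\delta\big)v\Big]+O(\delta^{1/4})\|v\|_\infty,\label{reduced}
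\end{equation}
with $\Gamma_\delta$ an approximate identity.

Suppose that each of these profiles has an eigenvalue, which we may take with $\im\lambda\ge0$. Equations (\ref{sector}) and (\ref{need}) show that $\lambda=i\omega_c+\delta\zeta_\delta$ with $\zeta_\delta$ bounded. Translate and normalize the eigenfunction so that $v(0)=\|v\|_\infty=1$. Along a subsequence, $\zeta_\delta\to\zeta$, $p_f(\lambda)/\delta\to z=b+Z\zeta$, and $\xi_\delta\to\xi$ weakly in $L^2$. The potential in Eq.~(\ref{reduced}) then tends weakly to $b\xi$.

The Green functions converge in $L^2$, so the main term of Eq.~(\ref{reduced}) is equicontinuous. A further subsequence of the eigenfunctions converges locally uniformly to a solution of $v=G_z*(b\xi v)$ with $v(0)=1$. Since $\xi v\in L^2$, this is an $H^2$ eigenfunction of $\Delta+b\xi$. Equations (\ref{s}) and (\ref{L2}) now give
\begin{equation}
0\le\re\zeta=\beta\Big(\frac{\cL(z)}{\gamma}-1\Big)
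\le\beta\Big(\frac{\|\xi\|_2^2}{2s}-1\Big)
\le\beta\Big(\liminf\frac{I(\rho)}{s\mu}-1\Big).\label{chain}
\end{equation}
This proves $\liminf S_0/\mu\ge s$ and the upper bound in Eq.~(\ref{B}).

Conversely, let $X>s$. By persistence of eigenvalues, we can choose a continuous, compactly supported $\xi$ that nearly attains the infimum (\ref{s}). Dilate it so that $\|\xi\|_2^2/2$ is just below $X$. The profile $f+\delta\,\xi(\sqrt\delta\,x)$ then has cost below $\mu X$ for small $\delta$. Near $\zeta=(z-b)/Z$, its operator (\ref{reduced}) converges uniformly in norm to $v\mapsto G_{b+Z\zeta}*(b\xi v)$. It therefore has an eigenvalue with $\re\lambda/\delta$ as close as we wish to $\beta(X/s-1)$. This proves $\limsup S/\mu\le s$ and completes (B).

We can now show that $S<\infty$ for any $f\in(0,f_c)$. By (B) there is a regular unstable profile $\rho'$ over some background $f'\in(f,f_c)$. Let $\varphi$ be continuous, with values in $[0,1]$, equal to $0$ near the origin and to $1$ outside the unit disk. The profiles $\rho'(x)+(f-f')\varphi(x/k)$ are regular over the background $f$ for large $k$. Their local limits are translates of $\rho'$ and constants in $[f,f']$. By the continuum form of (iii), they are unstable for large $k$. This completes (A).

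\subsection{Coincidence of the two thresholds}

Suppose that $\gamma s<8\sqrt3$, but that $S_0<S$ along a sequence $\delta\to0$. Choose profiles with $I(\rho)<S$ that have an eigenvalue, necessarily on the imaginary axis. Since $S/\mu\to s$, every inequality in Eq.~(\ref{chain}) is an equality. Thus $\cL(z)=\gamma$ and $\|\xi\|_2^2=2s$, and by Eq.~(\ref{L2}) the convergence $\xi_\delta\to\xi$ is strong.

The limiting eigenvalue $z$ is algebraically simple. We show this by the argument of Ref.~\cite{FLLS}, using the Lieb--Thirring bound of Ref.~\cite{DLL}: for real $W$ on $\mathbb R^2$, the positive eigenvalues of $\Delta+W$ sum to at most $\|W\|_2^2/(8\sqrt3)$. If $z$ were multiple, it would have a two-dimensional invariant subspace with an orthonormal basis $v_1,v_2$. Applying $\cL$ to the trace on that subspace would give
\[
2\gamma=\sum_{j=1}^2\langle v_j,(\Delta+\gamma\xi)v_j\rangle\le\frac{2\gamma^2s}{8\sqrt3},
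\]
contrary to assumption.

We now push the marginal eigenvalue to the right. For real $t$ near one, consider the nonnegative profiles
\[
\rho_t(x)=f+(tw_1+w_2)(\sqrt t\,x).
\]
In the coordinate $\sqrt t\,x$, this replaces $\Delta$ by $t\Delta$ and $w$ by $tw_1+w_2$. For complex $t$ in a fixed small disk around one, the modified Eq.~(\ref{u}) is solved by contraction in a ball of radius $O(\delta^{1/2})$ in $L^\infty$. The solution is analytic in $t$ and is the rest state when $t$ is real. It satisfies $[u]_\delta\le C[w]_\delta+C\delta^{1/2}[u]_\delta$, so again $[u]_\delta=O(1)$.

The derivation of Eq.~(\ref{reduced}) therefore still applies. Because $\xi_\delta\to\xi$ strongly, the operators converge in norm, uniformly for $(\zeta,t)$ near $((z-b)/Z,1)$, to
\[
v\mapsto G_{(b+Z\zeta)/t}*(b\xi v).
\]
This family has the simple characteristic value $\zeta(t)=(tz-b)/Z$. The operator form of Rouch\'e's theorem~\cite{GS} states that the total multiplicity inside a contour is unchanged by a sufficiently small perturbation. For small $\delta$ there is thus exactly one nearby characteristic value $\zeta_\delta(t)$. It is analytic in $t$ and converges uniformly to $\zeta(t)$.

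By Cauchy's formula, $\re\zeta_\delta'(1)\to\re(z/Z)=\beta>0$. Fix a small $\delta$. Since $\re\zeta_\delta(1)=0$, the profile $\rho_t$ is unstable for $t$ slightly above one. Its cost is continuous in $t$ and so remains below $S$. This contradicts the definition of $S$ and proves (C).

\section{Conclusion}

We have reduced the onset of activity in a large disordered lattice of excitable and passive cells to a deterministic problem, that of finding the least costly unstable density profile. For the standard parameters and small fixed $\mu$, the threshold is $D^*\simeq\log N/S$, with $S\simeq s\mu$. When $D/\log N$ is held above $1/S$, the fraction of unstable replicas is $N^{1+o(1)}e^{-SD}$. Below that value the growth rate is, to leading order in $\mu$,
\[
\sigma\simeq\beta f_c\left(\frac{\log N}{sD}-\mu\right),\qquad \beta f_c=0.254,
\]
as long as $\log N/D$ is of order $\mu$. The scaling variable is therefore $\mu D/\log N$, in place of the variable $\mu^2D/\log N$ proposed in Ref.~\cite{Xu}.

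Equation (\ref{old}) agrees with Eq.~(\ref{new}) only if $T$ is replaced by $s/(2\pi f_c\mu)\approx2.7/\mu$. At $f=0.5$, the density mainly studied in Ref.~\cite{Xu}, Eq.~(\ref{numbers}) gives $\mu=0.084$ and this time is about $32$. The fitted value was $36.6$, and the observed periods were between $31$ and $40$. The comparison lies outside the range controlled by our limits. It suggests, however, that the match between $T$ and the period was particular to that density. With $T$ held fixed, Eq.~(\ref{old}) overestimates the stability threshold by a factor that diverges as $\mu\to0$.

Our results concern the stability of the rest state, which is also the criterion defining $f_c$. They do not exclude finite-amplitude oscillations coexisting with a stable rest state. Such coexistence was reported in the mean-field limit in Ref.~\cite{Xu}, and simulations started from random data may detect it. The limit $N\to\infty$ is taken before $\mu\to0$, and we have not estimated finite-size corrections. The growth-rate law (\ref{A1}) holds for all $f<f_c$, but the equality $S_0=S$ is proved only near $f_c$.

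Within the model, the expectation that a larger tissue becomes active more readily is thus confirmed. The accompanying variability does not grow in proportion. Near the mean-field threshold, the ratio of the critical couplings of two independent replicas tends to one as the system grows.

\end{document}
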